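\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Minimal weight of self-dual superalgebras]
{On the largest minimal weight of self-dual vertex operator superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B69, 94B05}
\keywords{vertex operator superalgebra, minimal weight, shadow,
triply even code, orbifold construction}

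\begin{abstract}
Let $\mu(c)$ be the largest minimal weight of a self-dual vertex operator
superalgebra of central charge $c$. We determine $\mu(c)$ for all
$24<c\le 36$ outside the interval $26\le c\le 29$, and for $c=44$ and $89/2$.
This settles seventeen open cases of H\"ohn's table.
In particular, the first three central charges with minimal weight $2$ are
$24$, $32$ and $36$. We also show that superalgebras without vectors of weight
$1/2$ or $1$ exist for every $c\ge 59/2$ and for $c=51/2$.
They do not exist for $c=49/2$ or $25$; this is proved in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

A vertex operator superalgebra (VOSA) $V$ is called self-dual, or holomorphic,
if it is its own unique irreducible module. Its minimal weight $\mu(V)$ is the
least positive weight of a Virasoro primary vector \cite{Ho95}.
For $c\in\frac12\Z$, let $\mu(c)$ be the maximum of $\mu(V)$ over the self-dual
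VOSAs of central charge $c$. The determination of $\mu(c)$ is the counterpart of
the problem of optimal unimodular lattices \cite{CS}.

The values for $c\le24$ are known. The only ones exceeding $1$ are
$\mu(47/2)=3/2$ and $\mu(24)=2$, attained by the shorter Moonshine module
\cite{Ho95} and the Moonshine module \cite{FLM}.
H\"ohn \cite[Table 1]{Ho08} gave upper and lower bounds up to $c=48$.
Beyond $24$ his bounds agree only for $c=63/2$, $32$ and $40$, and the other
forty-five cases were left open. The classification in \cite{HM} and the recent
uniqueness theorem \cite{DJJR} concern $c\le24$.

In the present article we prove that
\begin{equation}\label{eq:main}
\mu(c)=
\begin{cases}
1 & (c=49/2,\ 25),\\
3/2 & (c=51/2,\ \text{or } 59/2\le c<36 \text{ with } c\ne32),\\
2 & (c=36,\ 44,\ 89/2),
\end{cases}
\end{equation}
and that $\mu(c)\ge3/2$ for every $c\ge59/2$.
In six of these cases the value is smaller than H\"ohn's upper bound.
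We do not complete the table. The cases $26\le c\le29$, and those with
$36<c\le48$ other than $40$, $44$ and $89/2$, remain open.

Most of our examples come from triply even codes by way of the theory of framed
vertex operator algebras (VOAs) \cite{LY}. A codeword of small weight may
contribute vectors of small conformal weight. We remove these vectors by a
suitable choice of discrete torsion in the sense of \cite{Va}, found either by
counting or from a graph. No code is available for $c=59/2$ \cite{HKKW}.
In that case we use an orbifold by a group of order $44$ which contains a
fixed-point-free isometry of the Leech lattice of order $22$.

For the upper bounds we embed the even part of $V$ in a holomorphic VOA, where
the shadow of $V$ appears as the multiplicity space of spin representations.
For $34\le c<36$ a parity condition on these multiplicities is enough.
For $c=49/2$ and $25$ the characters give no contradiction, and we compare a
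four-point function with a trace identity instead.

Section \ref{sec:pre} collects the results that we quote.
Section \ref{sec:codes} contains the constructions from codes, and
Section \ref{sec:orb} the orbifold construction.
The range $34\le c<36$ is treated in Section \ref{sec:upper}, and the central
charges $49/2$ and $25$ in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

We review shadows \cite{Ho95,Ho08}, the passage between superalgebras and
holomorphic VOAs \cite{Ho95,HM}, framed VOAs \cite{DGH,LY}, and orbifolds by
solvable groups \cite{EMS,EG}.

\subsection{Self-dual superalgebras and their shadows}

Our conventions are those of \cite{Ho08}. A self-dual VOSA
$V=V_\ev\oplus V_\od$ is unitary, $V_\ev$ is simple, rational,
$C_2$-cofinite and of CFT-type, and $V_\od$ has weights in $\frac12+\Z$.
We put $n=2c$. For $t=2,3,4$, we have $\mu(V)\ge t/2$ if and only if $V_k=0$
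for $0<k<t/2$. The following bounds are in \cite[Table 1]{Ho08}.

\begin{thm}\label{thm:Hoehn}
$($\cite{Ho08}$)$ We have $\mu(c)\le2$ for $c<48$, with equality for
$c=24,32,40$. Moreover, $\mu(c)\le3/2$ for $24<c<34$, $c\ne32$, and
$\mu(25)\ge1$.
\end{thm}

By taking tensor products, $\mu(c)\ge2$ for every $c\ge24$ divisible by $8$.
So we assume from now on that $n$ is not divisible by $16$.

Let $F$ be the VOSA of one free fermion. The irreducible $V_\ev$-modules have
the same fusion rules and modular transformation matrices as those of the even
part of $F^{\otimes n}$. Besides $V_\ev$ and $V_\od$, there is one irreducible
module if $n$ is odd and there are two if $n$ is even. Their sum $V'$ is the
shadow of $V$. Put
\[
\chi=q^{-1/48}\prod_{k\ge1}(1+q^{k-1/2}),\qquad
\widetilde\chi=q^{1/24}\prod_{k\ge1}(1+q^k).
\]
The characters of $V$ and $V'$ are
\begin{equation}\label{eq:char}
\chi_V=\sum_{r=0}^{[n/16]}a_r\chi^{n-24r},\qquad
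\chi_{V'}=\sum_{r=0}^{[n/16]}(-1)^r\,2^{[n/2]-12r}a_r\,\widetilde\chi^{\,n-24r},
\end{equation}
where $a_0=1$. The $r$th term of $\chi_{V'}$ begins in weight $n/16-r$.
Comparing the first coefficients, we find
\begin{alignat}{2}
a_1&=-n,\quad a_2=n(n-47)/2 &\qquad&\text{if }\mu(V)\ge3/2,\label{eq:a2}\\
a_3&=-n(n^2-141n+4976)/6 &&\text{if }\mu(V)\ge2.\label{eq:a3}
\end{alignat}

\subsection{The associated holomorphic VOA}\label{subsec:W}

Choose $m\ge5$ with $n+m\equiv0\pmod{16}$. The even part $L_m$ of
$F^{\otimes m}$ is the simple affine VOA of $\so(m)$ at level one. We denote the
odd part by $L_m^\od$. The other irreducible $L_m$-modules have conformal weight
$m/16$, and their top spaces are the spin or half-spin representations. We call
these representations spinors.

Pairing the irreducible modules of $V_\ev$ with those of $L_m$, we obtain a
holomorphic VOA
\begin{equation}\label{eq:W}
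W=(V_\ev\otimes L_m)\oplus(V_\od\otimes L_m^\od)\oplus W'
\end{equation}
of central charge $(n+m)/2$. Here $W'$ is the sum of the irreducible summands of
$V'$, each tensored with the corresponding spinor module.
Conversely, every holomorphic VOA of central charge $(n+m)/2$ containing $L_m$
has the form \eqref{eq:W} for a self-dual VOSA $V$ of central charge $n/2$.
Indeed, its odd neighbour with respect to $-1\in\Spin(m)$ contains $m$ free
fermions, which split off as a tensor factor
(see \cite[Chapter 3]{Ho95} and \cite{HM}).

The algebras constructed below are extensions of completely unitary VOAs and
are therefore unitary \cite{CGGH}. For the fixed-point algebra of
Section \ref{sec:orb}, complete unitarity is supplied by \cite{OAI}, where it is
shown for all simple unitary strongly rational VOAs.

\subsection{Framed VOAs}\label{subsec:framed}

A binary code is triply even if all its weights are divisible by $8$.
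Let $D\subset\F_2^n$ be such a code. Append $m$ zeros to each word and adjoin
the all-one word $\mathbf1$. This gives a triply even code $\widetilde D$ of
length $n+m$. Let $C=\widetilde D^\perp$. By \cite{LY}, there is a holomorphic
framed VOA
\[
W=\bigoplus_{d\in\widetilde D}W^d
\]
with structure codes $(C,\widetilde D)$. Thus $W^0$ is the code VOA $M_C$, and
each $W^d$ is a simple current $M_C$-module.

An irreducible $L(\frac12,0)^{\otimes(n+m)}$-submodule of $W^d$ has the factor
$L(\frac12,\frac1{16})$ exactly on the support of $d$. The word $\gamma$ marking
its factors $L(\frac12,\frac12)$ is called a $\frac12$-word of $W^d$. The lowest
weight of the submodule is $\wt(d)/16+\wt(\gamma)/2$.
The Ising fusion rules and the simplicity of $W$ imply the following.

$(1)$ Any two $\frac12$-words of $W^d$ differ, off the support of $d$, by an
element of $C$.

$(2)$ Let $d,d'$ have disjoint supports, and let $\gamma,\gamma'$ be
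$\frac12$-words of $W^d,W^{d'}$. Then the part of $\gamma+\gamma'$ off the
support of $d+d'$ is a $\frac12$-word of $W^{d+d'}$.

The code $C$ contains all even words on the last $m$ coordinates, so $W$
contains $L_m$. Let $V$ be the VOSA in \eqref{eq:W}. Then
$V=\bigoplus_{d\in D}V^d$. An irreducible $L(\frac12,0)^{\otimes n}$-submodule
of $V^d$ has lowest weight
\begin{equation}\label{eq:wt}
\wt(d)/16+\wt(\bar\gamma)/2,
\end{equation}
where $\bar\gamma$ is the restriction of a $\frac12$-word of $W^d$ to the first
$n$ coordinates. For $d=0$, each $\bar\gamma\in D^\perp$ occurs exactly once.

\subsection{Orbifolds by solvable groups}

Let $G$ be a finite solvable group of automorphisms of a holomorphic VOA $H$.
We write $\rho(h)$ for the conformal weight of the irreducible $h$-twisted
module $H(h)$, and assume that $\rho(h)>0$ for $h\ne1$.
The modules of $H^G$ form the twisted Drinfeld double of $G$ for a class in
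$H^3(G,\C^\times)$ \cite{CM,DNR}. If $h$ has order $k$, this class is trivial on
$\la h\ra$ exactly when $\rho(h)\in\frac1k\Z$ \cite{EMS}.
Since a class which is trivial on all Sylow subgroups is trivial, we have the
following special case of \cite{EG} (see also \cite[Sections 2 and 3]{GK}).

\begin{thm}\label{thm:orb}
Assume that every Sylow subgroup of $G$ is generated by an element $h$ with
$\rho(h)\in\frac1{|h|}\Z$. Then $H^G$ has a holomorphic extension which is the
sum of $H^G$ and of submodules of the $H(h)$, $h\ne1$.
\end{thm}

Let $\nu$ be an isometry of an even unimodular lattice $L$, with eigenvalues
$e^{2\pi i\theta_j}$, $0\le\theta_j<1$. A standard lift $\widehat\nu$ to $V_L$
satisfies \cite{DL}
\begin{equation}\label{eq:rho}
\rho(\widehat\nu)=\frac14\sum_j\theta_j(1-\theta_j).
\end{equation}
Every lift is standard if $\nu$ is fixed-point-free. For an inner automorphism
$e^{2\pi i x(0)}$ with $x\in L\otimes\mathbb Q$, the conformal weight is the
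minimum of $\la x+\alpha,x+\alpha\ra/2$ over $\alpha\in L$.

\section{Superalgebras from triply even codes}\label{sec:codes}

Let $X$ be a set of $n$ nonzero vectors spanning an $\F_2$-space $E$.
Each $u\in E^*$ gives a word $(u(x))_{x\in X}$, whose weight we denote by
$w_X(u)$. Let $D$ be the code formed by these words. We call $X$ triply even if
$D$ is. The dual code $D^\perp$ has no word of weight $1$ or $2$, so $V^0$ has no
vector of weight $1/2$ or $1$. If no three elements of $X$ sum to zero, then
$V^0_{3/2}=0$ as well.

\subsection{The choice of torsion}

For $0\ne d\in D$, let $D_d$ be the subcode of words whose support is disjoint
from that of $d$. Define
\[
\varepsilon(d,d')=(\gamma,d')\in\F_2,\qquad d'\in D_d,
\]
where $\gamma$ is a $\frac12$-word of $W^d$. By property (1) of
Section \ref{subsec:framed}, this does not depend on $\gamma$.

\begin{lem}\label{lem:twist}
Let $\beta$ be an alternating bilinear form on $D$. Then $W$ can be replaced by
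a holomorphic framed VOA with the same structure codes, in such a way that
$\varepsilon$ becomes $\varepsilon+\beta$.
\end{lem}

\begin{proof}
Extend $\beta$ to $\widetilde D$ by putting $\mathbf1$ in its radical. For
$d\in\widetilde D$, choose $\delta_d\in\F_2^{n+m}$ with
$(\delta_d,\cdot)=\beta(d,\cdot)$ on $\widetilde D$. The coset $C+\delta_d$
depends linearly on $d$. Hence the modules $M_{C+\delta_d}\boxtimes W^d$ form a
group of simple currents.

Fusion with $M_{C+\delta_d}$ adds $\delta_d$ to the $\frac12$-words, off the
support of $d$. This part of $\delta_d$ has even weight, because
$(\delta_d,\mathbf1+d)=0$. So all these modules have integral weights. They have
quantum dimension $1$, and their sum is a VOA by the theory of simple current
extensions \cite{CKL}. It is holomorphic because $C=\widetilde D^\perp$
\cite{DGH,LY}.
\end{proof}

For a fixed $d$, the form $\beta(d,\cdot)$ on $D_d$ is equidistributed as $\beta$
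varies, since $d\notin D_d$. If $V^d$ has a vector of weight $\wt(d)/16$, then
$\varepsilon(d,\cdot)=0$ by \eqref{eq:wt}. Such a vector therefore occurs for at
most a fraction $2^{-\dim D_d}$ of the forms $\beta$. Put
\[
\sigma_k(X)=\sum_{d\in D,\ \wt(d)=k}2^{-\dim D_d}.
\]
We have proved the next lemma.

\begin{lem}\label{lem:count}
Let $X$ be a triply even set of size $n$.

$(1)$ If $\sigma_8(X)<1$, then $\mu(n/2)\ge1$.

$(2)$ If $\sigma_8(X)=0$ and $\sigma_{16}(X)<1$, then $\mu(n/2)\ge3/2$.
\end{lem}

When there are words of weight $8$, we choose the torsion explicitly.
For a graph $\Gamma$ and a set $S$ of its vertices, let $\Gamma(S)$ be the set of
vertices with an odd number of neighbours in $S$. The distance of $\Gamma$ is the
minimum of $|S\cup\Gamma(S)|$ over the nonempty sets $S$. This is the minimum
distance of the graph code of $\Gamma$ \cite{SW}.

\begin{lem}\label{lem:graph}
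Let $t=3$ or $4$. Let $Y$ be a set of nonzero vectors in an $\F_2$-space $E_0$,
empty if $t=4$. Let $P_1,\dots,P_j$ be $3$-dimensional subspaces of $E_0$, not
necessarily distinct. Assume that
\[
w_Y(u)+4\,\bigl|\{i\mid u(P_i)\ne0\}\bigr|
\]
is divisible by $8$ and at least $8t$ for every $0\ne u\in E_0^*$. If there is a
graph $\Gamma$ on $j$ vertices of distance at least $t$, then
$\mu(|Y|/2+4j)\ge t/2$.
\end{lem}

\begin{proof}
Adjoin independent vectors $e_1,\dots,e_j$ to $E_0$, and put
$X=Y\cup\bigcup_i(P_i+e_i)$. The coset $P_i+e_i$ contributes $4$ to $w_X(u)$ if
$u(P_i)\ne0$, and contributes $0$ or $8$ otherwise. So $X$ is triply even.
Every word of weight less than $8t$ has the form $d_S=\sum_{i\in S}d_i$, where
$d_i$ is the word supported on $P_i+e_i$. If $Y$ is empty, no three elements of
$X$ sum to zero. Thus only the $V^{d_S}$ have to be examined.

Let $\gamma_i$ be a $\frac12$-word of $W^{d_i}$. Since $W$ has integral weights,
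$\gamma_i$ has odd weight, while the $\frac12$-words of $W^{d_i+d_l}$ have even
weight for $i\ne l$. Property (2) of Section \ref{subsec:framed} gives
\[
\wt(\gamma_i)+\wt(\gamma_l)+\varepsilon(d_i,d_l)+\varepsilon(d_l,d_i)
\equiv0\pmod2.
\]
Hence $\varepsilon(d_i,d_l)=\varepsilon(d_l,d_i)$. By Lemma \ref{lem:twist}, we
may assume that these numbers form the adjacency matrix of $\Gamma$.

By property (2) again, $\varepsilon(d_S,d_l)=1$ for $l\in\Gamma(S)\setminus S$.
So every $\frac12$-word of $W^{d_S}$ meets $P_l+e_l$ for each such $l$.
By \eqref{eq:wt}, the weights of $V^{d_S}$ are at least
$|S\cup\Gamma(S)|/2\ge t/2$.
\end{proof}

\subsection{Minimal weight $2$}

\begin{lem}\label{lem:circ}
For $j=9$ and $11$, the graph on $\Z_j$ joining $a$ to $a\pm1$ and $a\pm3$ has
distance at least $4$.
\end{lem}

\begin{proof}
A single vertex gives $|S\cup\Gamma(S)|=5$. Let $S=\{0,a\}$. If $j=9$, then
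$|\Gamma(S)\setminus S|=6,2,4,4$ for $a=1,2,3,4$. If $j=11$, then
$|\Gamma(S)\setminus S|=6,2,6,4,6$ for $a=1,\dots,5$.

It remains to exclude a triple with $\Gamma(S)\subset S$. Every vertex has degree
$4$, so such a triple contains no pair for which the above number is $6$.
Up to rotation and reflection this leaves $\{0,2,4\}$, and for $j=9$ also
$\{0,3,6\}$ and $\{0,2,5\}$. For these triples $\Gamma(S)$ contains $1$, $1$
and $8$, respectively.
\end{proof}

Take $E_0=\F_8^2$ and let $P_1,\dots,P_9$ be its $\F_8$-lines. A nonzero
$\F_2$-linear form vanishes on exactly one of them. So Lemma \ref{lem:graph}
applies with $t=4$ and $j=9$. It also applies with $j=11$ and
$P_{10}=P_{11}=P_1$.

Next, let $X$ be the group of $89$th roots of unity in $\F_{2^{11}}$. Its code is
the irreducible cyclic $[89,11]$ code, which has $979$, $979$ and $89$ words of
weights $40$, $48$ and $56$ \cite{MS}. The number of ordered triples in $X$ with
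sum zero is
\[
2^{-11}\sum_u\bigl(89-2w_X(u)\bigr)^3
=2^{-11}\bigl(89^3+979\,(9^3-7^3)-89\cdot23^3\bigr)=0.
\]
Hence the associated VOSA has no vector of weight $1/2$, $1$ or $3/2$.
With Theorem \ref{thm:Hoehn}, we obtain the following result.

\begin{thm}\label{thm:two}
$\mu(36)=\mu(44)=\mu(89/2)=2$.
\end{thm}

\subsection{Minimal weight $3/2$}

The sets below are obtained by exchanging the nonzero vectors of a subspace with
one of its cosets. This is the switching construction for divisible codes
\cite{HHKKW}. We start from two classical two-weight sets \cite{CK}.

\begin{lem}\label{lem:quadric}
For $n=51,65,66,67,68$, there is a triply even set of size $n$ in $\F_2^8$ with
$w_X(u)\ge24$ for all $u\ne0$.
\end{lem}

\begin{proof}
On the $\F_4$-space $E=\F_4\oplus\F_4\oplus\F_{16}$, take the elliptic quadratic
form $Q(x,y,z)=xy+z^5$, with polar form $B$. Let $\tr$ be the trace from $\F_4$
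to $\F_2$, and put $u_a=\tr B(a,\cdot)$. For $0\ne t\in\F_4$, we have
$\sum_v(-1)^{\tr tQ(v)}=-16$. Completing the square, we find for $a\ne0$ and
$s\in\{0,1\}$ that
\[
\sum_{Q(v)=s}(-1)^{u_a(v)}=-4\sum_{t\ne0}(-1)^{\tr(ts+Q(a)/t)}
=\begin{cases}-12&(Q(a)=s),\\ 4&(Q(a)\ne s).\end{cases}
\]
Let $X_s$ be the set of nonzero vectors with $Q(v)=s$. Then $|X_0|=51$, and the
weights of $X_0$ are $24$ and $32$. Likewise $|X_1|=68$, and $w_{X_1}(u_a)$ is
$40$ if $Q(a)=1$ and $32$ otherwise.

Let $p\in X_0$. By a flat with vertex $p$ we mean a union $A$ of two cosets of
$\F_4p$ contained in $X_1\cap p^\perp$. It is a coset of the $3$-dimensional
$\F_2$-space $P=A+A$. If $p=(1,0,0)$, then $A=\{(x,0,z)\mid x\in\F_4,\ z\in Z\}$,
where $Z$ consists of two fifth roots of unity. On $P$ the form $Q$ takes the
values $0$ and $\zeta+\zeta^{-1}\ne1$, where $\zeta$ is a primitive fifth root of
unity. So $P\cap X_1=\emptyset$, and by Witt's theorem this holds for every flat.
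Replacing $A$ by $P\setminus\{0\}$ lowers the weight of $u$ by $8$ if $u=1$ on
$A$, and leaves it unchanged otherwise.

Consider two disjoint flats whose vertices are not proportional. By Witt's
theorem we may take them to be $\{(x,0,z)\mid z\in Z\}$ and
$\{(0,y,z)\mid z\in Z'\}$, with $Z\cap Z'=\emptyset$. Any four fifth roots of
unity form a basis of $\F_{16}$ over $\F_2$. Hence the two spaces $P$ meet
trivially, and exactly one form $u_a$ equals $1$ on both flats. It is given by
$a=(0,0,z_0)$, where $z_0$ is the remaining fifth root of unity. Thus $Q(a)=1$
and $w_{X_1}(u_a)=40$.

Now take the flats
\begin{align*}
A_1&=\{(x,0,z)\mid x\in\F_4,\ z\in\{\zeta^3,\zeta^4\}\},\\
A_2&=\{(0,y,z)\mid y\in\F_4,\ z\in\{\zeta,\zeta^2\}\},\\
A_3&=\{(z+z^4,0,z)+t(1,1,1)\mid t\in\F_4,\ z\in\{1,\zeta\}\}.
\end{align*}
The points of $A_3$ with $y=0$ have last coordinate $1$ or $\zeta$, and those
with $x=0$ have last coordinate $1$ or $\zeta^4$. So the flats are pairwise
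disjoint. The form which equals $1$ on $A_1\cup A_2$ is $u_{(0,0,1)}$, and it
vanishes at $(0,0,1)\in A_3$. Therefore, replacing one, two or three of the flats
gives sets of sizes $67$, $66$ and $65$ with all weights at least $24$.
\end{proof}

\begin{lem}\label{lem:sixty}
$\mu(n/2)\ge3/2$ for every $n\ge60$.
\end{lem}

\begin{proof}
We first give sets satisfying the hypothesis of Lemma \ref{lem:count} (2) for
$60\le n\le68$ and $73\le n\le75$. Note that $\dim D_d$ is the codimension in $E$
of the span of the support of $d$.

For $n=60+j$, $0\le j\le4$, take four $\F_{16}$-lines $S_i$ in $\F_{16}^2$.
Let $X$ be the union of the $S_i+e_i$ for $i\le j$ and the $S_i\setminus\{0\}$
for $i>j$, where the $e_i$ are new independent vectors. Each of the four parts
contributes $0$, $8$ or $16$ to a weight. A nonzero form on $\F_{16}^2$ vanishes
on at most one $S_i$. So the only nonzero words of weight less than $24$ are
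supported on the $S_i+e_i$, and $\sigma_{16}=j/2^{j+3}<1$.

For $65\le n\le68$ we use Lemma \ref{lem:quadric}.

For $n=70+j$, $3\le j\le5$, let $P_1,\dots,P_{10}\subset\F_8^3$ be the points of
a hyperoval. A nonzero form vanishes on none or two of them. Adjoin vectors
$e_1,\dots,e_j$ whose only relation is $\sum e_i=0$. Let $X$ be the union of the
$P_i+e_i$ for $i\le j$ and the $P_i\setminus\{0\}$ for $i>j$. Then $X$ is triply
even. The only nonzero words of weight less than $24$ are supported on two of the
cosets, and $\sigma_{16}=\binom j2/2^j<1$.

Suppose that $X\subset E$ satisfies the hypothesis and that $\dim E\ge5$.
Let $S\subset E$ be a $4$-dimensional subspace and $e$ a new vector.
Then $X^+=X\cup(S+e)$ is triply even and has no word of weight $8$. A word of
weight $16$ is supported on $S+e$ or is a word of $X$. In the latter case
$\dim D_d$ increases by one. Hence
$\sigma_{16}(X^+)\le\sigma_{16}(X)/2+2^{4-\dim E}<1$, and we can pass from $n$
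to $n+16$.

There remain the lengths $n=63+j+16s$ with $6\le j\le9$ and $s\ge0$. We apply
Lemma \ref{lem:graph} with $t=3$ and $E_0=\F_8^2$. As subspaces we take $j$ of
the nine $\F_8$-lines and $2s$ further copies of one of them. As $Y$ we take the
nonzero vectors of the other $9-j$ lines. A cycle on at least five vertices has
distance $3$, so the lemma applies.
\end{proof}

\begin{rmk}
The sets of sizes $51$ and $60$ above are unions of orbits of $\F_4^\times$.
Each orbit gives a product of three fermions in $V^0_{3/2}$. Suitably normalized,
the sum of these products is a superconformal vector. So these VOSAs, of central
charges $51/2$ and $30$, are extremal $N=1$ superalgebras in the sense of
\cite[Section 3]{Ho08}.
\end{rmk}

\section{An orbifold construction for $c=59/2$}\label{sec:orb}

There is no triply even set of size $59$ \cite{HKKW}. We construct instead an
orbifold of $H=V_\Lambda\otimes V_{E_8}$, where $\Lambda$ is the Leech lattice,
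by the group
\[
G=\la g,y\mid g^{11}=y^4=1,\ ygy^{-1}=g^{-1}\ra.
\]

We use the standard coordinates for $\Lambda$, indexed by $\F_{23}\cup\{\infty\}$
\cite[Chapter 10]{SPLAG}. The set $N$ formed by $\infty$ and the quadratic
non-residues is a dodecad of the Golay code. The permutation
$\tau\colon t\mapsto2t$ has order $11$ and preserves $N$. The involution
$\pi\colon t\mapsto-1/t$ inverts $\tau$ and maps $N$ to its complement.
Let $\nu$ be the product of $\pi$ and the sign change on $N$. Then $\nu$ is an
isometry of $\Lambda$ with $\nu^2=-1$ and $\nu\tau\nu^{-1}=\tau^{-1}$.

In the group $2^{24}.O(\Lambda)$ of lifts to $V_\Lambda$, choose a lift
$\widehat\tau$ of order $11$. It is standard, since its order is odd. By the
Frattini argument, some lift $\widehat\nu$ normalizes $\la\widehat\tau\ra$. Its
square is a lift of $-1$, and so has order $2$. Thus $g\mapsto\widehat\tau$,
$y\mapsto\widehat\nu$ defines a faithful action of $G$ on $V_\Lambda$.
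The cycle shape of $\tau$ is $1^211^2$, and the isometries $-\tau$, $-1$ and
$\nu$ are fixed-point-free. By \eqref{eq:rho}, the conformal weights for this
action are
\begin{equation}\label{eq:Leech}
\rho_\Lambda(h)=
\begin{cases}
3/2&(|h|=2),\\
9/8&(|h|=4),\\
10/11&(|h|=11),\\
23/22&(|h|=22).
\end{cases}
\end{equation}

The quotient $G/\la y^2\ra$ is dihedral of order $22$. Let $R$ be the sum of its
five real irreducible representations of dimension $2$ and its sign
representation. On $R$, the element $y$ has the eigenvalue $-1$ with multiplicity
$6$. So a lift of $y$ to $\Spin(11)$ has square $-1$, and it inverts the unique
lift of $g$ of order $11$. We let $G$ act on $V_{E_8}$ through
$\Spin(11)\subset\Spin(16)$, and diagonally on $H$.

\begin{lem}\label{lem:weights}
For the action on $H$, we have $\rho(g)\in\frac1{11}\Z$, $\rho(y)\in\frac14\Z$,
and $\rho(h)>1$ for all $h\ne1$.
\end{lem}

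\begin{proof}
On $V_{E_8}$, an element of order $11$ is conjugate to $e^{2\pi ix(0)}$, where
$11x\in D_8$ and $11x\equiv(1,2,3,4,5,0,0,0)\pmod{11}$. The norm of $11x$ is even
and congruent to $55$ modulo $11$. So the conformal weight lies in
$\frac1{11}\Z$. The vectors of $x+D_8$ have norm at least $55/121$, and the other
vectors of $x+E_8$ have norm at least $3/4$. Hence the conformal weight on $H$
lies in $\frac1{11}\Z$ and is at least $10/11+5/22>1$.

The element $y$ is conjugate on $V_{E_8}$ to $e^{2\pi ix(0)}$ with
$x=(\frac12,\frac12,\pm\frac12,0,\dots,0)$. Thus
$\rho(y)\in\frac98+\frac38+\frac14\Z=\frac14\Z$. For the elements of order $2$,
$4$ and $22$, the inequality follows from \eqref{eq:Leech}.
\end{proof}

By Theorem \ref{thm:orb} and Lemma \ref{lem:weights}, there is a holomorphic VOA
$W$ of central charge $32$ with $W_1=(H_1)^G$. The involution $y^2$ acts as $-1$
on $(V_\Lambda)_1$ and on the half-spin summand of $(V_{E_8})_1$. Therefore
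\[
W_1=\so(16)^G=\Bigl(\textstyle\bigwedge^2(R_\C\oplus\C^5)\Bigr)^G=\so(5),
\]
because $R$ is a sum of distinct nontrivial absolutely irreducible real
representations. This Lie algebra generates $L_5$. The VOSA $V$ in \eqref{eq:W}
has central charge $59/2$, and $W_1=\so(5)$ forces $V_{1/2}=V_1=0$.
Combining this with Lemmas \ref{lem:count}, \ref{lem:quadric} and
\ref{lem:sixty}, we arrive at the next theorem.

\begin{thm}\label{thm:threehalves}
$\mu(c)\ge3/2$ for $c=51/2$ and for every $c\ge59/2$.
\end{thm}

\section{Central charges between $32$ and $36$}\label{sec:upper}

Suppose that $V$ is a self-dual VOSA with $68\le n\le71$ and $\mu(V)\ge2$.
Let $s$ and $t$ be the dimensions of $V'$ in weights $n/16-4$ and $n/16-3$.
By \eqref{eq:char}, we have $t=-2^{[n/2]-36}a_3-(96-n)s$. With \eqref{eq:a3},
this gives the following table.
\[
\begin{array}{c|cccc}
n&68&69&70&71\\ \hline
a_3&-136&-92&-70&-71\\
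t&34-28s&23-27s&35-26s&71/2-25s
\end{array}
\]
Since $s$ and $t$ are nonnegative integers, $n\ne71$ and $s\le1$.

Form the VOA $W$ of \eqref{eq:W} with $m=80-n\in\{12,11,10\}$. Each $W_k$ has a
nondegenerate symmetric bilinear form which is invariant under $\so(m)$.
The spinors are symplectic for $m=11,12$, and the two spinors are dual to each
other for $m=10$. So the total multiplicity of the spinors in $W_k$ is even.
For $k=1$ this multiplicity is $s$, whence $s=0$. For $k=2$ it is then $t$.
This excludes $n=69$ and $70$.

For $n=68$, let $t_+$ and $t_-$ be the multiplicities of the two spinors in
$W_2$. Both are even, and $t_++t_-=34$. Let $\chi_\pm$ be the characters of the
two irreducible summands of $V'$. As in the case of $F^{\otimes68}$, the
difference
\[
\chi_+-\chi_-=(t_+-t_-)q^{-1/6}+O(q^{5/6})
\]
transforms by a character of $SL_2(\Z)$. Hence $\eta^4(\chi_+-\chi_-)$ is a
holomorphic modular form of weight $2$ with a character. This character is
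trivial on the translations, which generate $SL_2(\Z)$ as a normal subgroup.
So the character is trivial and the form is zero. Thus $t_+=t_-=17$, a
contradiction.

Together with Theorems \ref{thm:Hoehn}, \ref{thm:two} and
\ref{thm:threehalves}, this proves the following theorem.

\begin{thm}\label{thm:main}
$\mu(c)=3/2$ for $c=51/2$ and for $59/2\le c<36$, $c\ne32$.
A self-dual VOSA of minimal weight $2$ and central charge $c\le36$ exists if and
only if $c=24$, $32$ or $36$.
\end{thm}

\appendix
\section{The central charges $49/2$ and $25$}\label{app}

The purpose of this appendix is to prove the first line of \eqref{eq:main}.

\begin{thm}\label{thm:app}
$\mu(49/2)=\mu(25)=1$.
\end{thm}

We begin with the lower bound for $c=49/2$. It uses a triply even code of length
$49$ obtained by doubling (cf.\ \cite{BC}). Let $\Phi\subset\F_2^4$ consist of a
basis and its sum, and let $\Pi=\F_2^3\setminus\{0\}$ and
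$\Sigma=\F_2^4\setminus\{0\}$. In the direct sum of these three spaces and
$\la e,e'\ra$, put
\[
Y=\Phi\cup(\Phi+e)\cup(\Pi+e),\qquad X=Y\cup(Y+e')\cup(\Sigma+e').
\]
The weight $w_Y$ equals $2w_\Phi+w_\Pi$ or $12-w_\Pi$, so it is divisible by $4$.
The weight $w_X$ equals $2w_Y+w_\Sigma$ or $32-w_\Sigma$, so it is divisible
by $8$. The set $X$ has size $49$ and spans a space of dimension $13$.

A word of weight $8$ comes from a form which vanishes on $e'$ and on one of $Y$
and $\Sigma$. So there are at most $15+255$ such words. The restriction of $D$ to
the support of such a word is self-orthogonal, and hence has dimension at
most $4$. Thus $\sigma_8(X)\le270/2^9<1$, and $\mu(49/2)\ge1$ by
Lemma \ref{lem:count}.

For the upper bound, suppose that $n=49$ or $50$ and $V_{1/2}=V_1=0$. Let
$\widetilde V=V$ if $n=50$, and $\widetilde V=V\otimes F$ if $n=49$. In the
latter case $\psi$ denotes the generator of $F$. Let $W$ be the VOA of
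\eqref{eq:W} with $m=64-n$. It is also the VOA associated with $\widetilde V$ and
$\so(14)$. We write $(\cdot,\cdot)$ for its normalized invariant bilinear form and
$o(v)$ for the zero mode of $v$.

Fix a Cartan subalgebra $\h$ of $\so(14)$. Its commutant in $W$ is
$U=\widetilde V_\ev$, and $U_1=0$. Let $\lambda=(\frac12,\dots,\frac12)$, which
has norm $7/4$. We denote the $\h$-weight spaces of $W$ by $W(\alpha)$.

The Lie algebra $W_1$ is reductive, with Cartan subalgebra $\h$. The weight
$\lambda$ is not a root, since $2\la\alpha,\lambda\ra/\la\lambda,\lambda\ra=8/7$
for a suitable root $\alpha$ of $\so(14)$. Hence $V'$ has no vector of weight
$n/16-3$, and $a_3=0$. By \eqref{eq:char} and \eqref{eq:a2}, the space
$T=W(\lambda)_2$ has dimension
\[
N=49\quad(n=49),\qquad N=75\quad(n=50).
\]
Its vectors are primary for both the Virasoro and the Heisenberg algebra.
Its dual is $T^*=W(-\lambda)_2$, and $T\oplus T^*$ is identified with the top
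space of the shadow of $\widetilde V$. Define $\xi\in U_2$ by
\[
(\xi,v)=\Tr_To(v)=\Tr_{T^*}o(v),\qquad v\in U_2.
\]
We compute $(\xi,\xi)$ in two ways. The first is the modular argument used for
conformal designs \cite{Ho08b}.

\begin{lem}\label{lem:design}
$(\xi,\xi)=8281/32$ if $n=49$, and $(\xi,\xi)=18225/32$ if $n=50$.
\end{lem}

\begin{proof}
Let $v\in V_2$ be primary. By \cite{Zhu}, the function
$\chi^{-n}\Tr_Vo(v)q^{L(0)-c/24}$ is modular of weight $2$ for the theta group
and holomorphic on the upper half plane. At $\infty$ it has order at least $3$ in
$q^{1/2}$. At the other cusp its expansion is a multiple of
$\widetilde\chi^{\,-n}\Tr_{V'}o(v)q^{L(0)-c/24}$, which has order at least $-2$
in $q$. The orders of a nonzero form of weight $2$ for the theta group add up to
$1/2$. So the function is zero, and the graded trace of $o(v)$ on $\widetilde V$
vanishes.

If $n=49$, the graded trace on $\widetilde V$ also vanishes for $v=a\otimes\psi$,
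$a\in V_{3/2}$, because $o(v)$ changes the parity of the factor $F$.
In both cases the graded trace on the shadow of $\widetilde V$ vanishes by modular
invariance, so that $(\xi,v)=0$.

It follows that $\xi$ is a multiple of the conformal vector of $V$ if $n=50$, and
a combination of the conformal vectors of $V$ and $F$ if $n=49$. A conformal
vector of central charge $c'$ acting on $T$ by the scalar $h$ contributes
$2N^2h^2/c'$ to $(\xi,\xi)$. The pairs $(c',h)$ are $(25,9/8)$ for $n=50$, and
$(49/2,17/16)$ and $(1/2,1/16)$ for $n=49$.
\end{proof}

\begin{lem}\label{lem:four}
$(\xi,\xi)=\frac3{32}N^2+\frac34N+p$, where $p=\pm49/2$ if $n=49$, and $p=0$ if
$n=50$.
\end{lem}

\begin{proof}
Let $\{x_i\}$ and $\{x^i\}$ be dual bases of $T$ and $T^*$. The rational function
\[
f(z)=\sum_{i,j}\bigl(x^j,Y(x_j,1)Y(x^i,z)x_i\bigr)
\]
has the form $z^{-4}(1-z)^{-4}P(z)$ with a polynomial $P$. It is the product of
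its Heisenberg factor $z^{-7/4}(1-z)^{-7/4}$ and a correlation function of
intertwining operators for $U$. Expanding the latter over the weight spaces of
$U$ and using $U_1=0$, we get
\[
P(z)=(1-z)^{9/4}\bigl(N^2+(\xi,\xi)z^2+O(z^3)\bigr).
\]
The substitution $z\mapsto1-z$ interchanges $x_i$ and $x_j$. Hence the same
expansion gives
\[
P(1-z)=(1-z)^{9/4}\bigl(N+O(z^2)\bigr).
\]

By invariance of the form, the expansion at $\infty$ is
\[
f(z)=z^{-4}\sum_{i,j}\bigl(Y(x^i,z^{-1})x^j,\,Y(x_j,1)x_i\bigr).
\]
The space $W(2\lambda)$ is the tensor product of $\widetilde V_\od$ and a
Heisenberg module of lowest weight $7/2$. Its lowest weight is $4$ if $n=49$, and
at least $5$ if $n=50$. Thus $\deg P\le4$, and the coefficient $p$ of $z^4$ is
zero if $n=50$.

If $n=49$, the spaces $W(\pm2\lambda)_4$ are spanned by dual vectors
$w^\pm=\psi\otimes e^{\pm2\lambda}$, and $p=\Tr_To(w^+)o(w^-)$.
The operators $o(w^\pm)$ interchange $e^\lambda$ and $e^{-\lambda}$ up to sign,
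and act on the other factor by the zero mode of $\psi$, whose square is $1/2$.
So $p=\pm N/2$.

The values of $P$ and $P'$ at $0$ and $1$ now give
\[
P(z)=N^2(1-z)^2\Bigl(1-\frac z4\Bigr)+\frac N4z^2(3+z)+pz^2(1-z)^2.
\]
The coefficient of $z^2$ in $(1-z)^{-9/4}P(z)$ is $\frac3{32}N^2+\frac34N+p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Comparing Lemmas \ref{lem:design} and \ref{lem:four}, we find $p=-49/16$ for
$n=49$ and $p=-225/16$ for $n=50$. Both values contradict Lemma \ref{lem:four}.
So $\mu(49/2)$ and $\mu(25)$ are at most $1$. The reverse inequalities were given
above and in Theorem \ref{thm:Hoehn}.
\end{proof}

\end{document}
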